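\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\newcommand{\un}{\mathbf 1}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title[The non-abelian Rees correspondence]
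{The non-abelian Rees correspondence by classical invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Andr\'e has shown that rigid tensor categories with a faithful
tensor functor to vector spaces correspond, under two finiteness
conditions, to fix-pointed affine quasi-homogeneous varieties. We give
a short proof of this Galois correspondence, and of the underlying
anti-equivalence for even tensor categories, using only neutral
tannakian duality and classical invariant theory. Stacks and tannakian
hulls are not needed. The tensor section on which the correspondence
rests is constructed directly, from a minimal reductive group and a
Newton iteration that terminates.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

\subsection{} A filtered vector space amounts to a
$\mathbb G_m$-equivariant vector bundle on $\mathbb A^1$, whose fiber
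at the origin is the associated graded space. P. O'Sullivan \cite{O1}
discovered that this is a general phenomenon in characteristic $0$.
Let $\sC$ be an even tensor category whose semisimple quotient
$\bar\sC$ is the category of representations of a group $G$. Then
$\pi:\sC\to\bar\sC$ has a tensor section $\sigma$, and $\sC$ consists
of the equivariant vector bundles on an affine $G$-scheme $X$ with a
fixed point.

\subsection{} Andr\'e \cite{A} made this construction into a Galois
correspondence. He proves that $(\sC,\sigma)\mapsto(G,X)$ is an
anti-equivalence \cite[Th.~1.4.2]{A}, and that the categories with a
fiber functor and suitable finiteness properties correspond to the
quasi-homogeneous varieties \cite[Th.~2.3.1]{A}. He then applies this
to pure motives.

His proof starts from the structure theory of even categories and the
existence of $\sigma$ \cite{AK,O1}. It uses mates of adjunctions for
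functoriality, and a recognition theorem for quotient stacks or gerbs
for faithfulness. Quasi-homogeneity is drawn from O'Sullivan's work on
tannakian hulls \cite{O2}.

\subsection{} We prove both theorems (\ref{T1} and \ref{T2} below)
without these tools. There are two main points.

\smallskip
$i)$ By duality, a tensor functor is determined by its effect on
morphisms with target $\un$, and these form an algebra $A$. The
resulting universal property (Lemma \ref{L1}) yields at once the
description of $\sC$ by vector bundles and the anti-equivalence.

\smallskip
$ii)$ A fiber functor $\omega$ embeds $A$ in $\sO(G)$, which accounts
for the open orbit. It also makes the section easy to find
(Proposition \ref{split}). If $\sV$ generates $\sC$, {\it take for $G$
a minimal reductive subgroup of $GL(\omega\sV)$ whose invariant
tensors all come from $\sC$}. A closed orbit other than a point would
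produce a smaller such subgroup.

\smallskip
The properties of the correspondence in \cite[Th.~3.2.1]{A} follow in
a few lines (\S\ref{S3}). The existence of $\sigma$ without a fiber
functor, and its uniqueness up to conjugation, are not part of the two
theorems; we neither use nor reprove them.

\subsection{} Several ingredients have antecedents. The algebra $A$,
and the description of $\sC$ by $A$-modules, are due to O'Sullivan
\cite{O1}. So is the plan of obtaining $\sigma$ by starting from
general linear groups and lifting the ring of a closed orbit. Similar
dictionaries between tensors and $GL(V)$-algebras appear in \cite{Sch}
and \cite{DeM}. Lemma \ref{L2} is in substance a result of Bass and
Haboush \cite{BH}, and Lemma \ref{L3} is a known consequence of Luna's
slice theorem \cite{Lu}; we prove both directly. The polarization
argument in \ref{fg} is Weyl's, and is also invoked in \cite{A}.

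What we add is the derivation of the whole correspondence from Lemma
\ref{L1}, and the use of the embedding $A\subset\sO(G)$ to reduce the
splitting theorem to a finite argument about one reductive group.

\section{The general correspondence}

\subsection{Setting}

\subsubsection{} The field $K$ has characteristic $0$. Tensor
categories are essentially small, additive, $K$-linear and symmetric
monoidal, but not necessarily abelian. Tensor functors are $K$-linear
and strong symmetric monoidal, and isomorphisms between them are
monoidal. A {\it fiber functor} is a faithful tensor functor to the
category $\Vect_K$ of finite-dimensional vector spaces. We write
$T^{m,n}\sV=\sV^{\otimes m}\otimes(\sV^\vee)^{\otimes n}$.

We call $\sC$ {\it even} if it is rigid and pseudo-abelian,
$\sC(\un,\un)=K$, and each object has a vanishing exterior power. Its
largest proper tensor ideal $\sN$, the {\it radical}, is the kernel of
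the trace pairings $(f,g)\mapsto\mathrm{tr}(gf)$. Let
$\pi:\sC\to\bar\sC=\sC/\sN$ be the projection.

\subsubsection{} An affine $K$-group $G$ is {\it proreductive} if
$\Rep G$ is semisimple, and {\it reductive} if it is also of finite
type; it may be disconnected. All $G$-modules are unions of
finite-dimensional representations, and all $G$-algebras are
commutative. For a $G$-algebra $A$, let $A_+$ be the sum of the
non-trivial isotypic components.

The $G$-scheme $X=\Spec A$ is {\it fix-pointed} if $A^G=K$ and $A_+$
is an ideal. It is equivalent to ask that $A^G=K$ and that there be an
equivariant augmentation $A\to K$. The augmentation is then unique,
and defines the fixed point $o$. We write $p:X\to\Spec K$ for the
structural map, and $\Vect_G(X)$ for the category of equivariant
vector bundles. A {\it quasi-homogeneous variety} is a reduced
$G$-scheme of finite type with a dense open orbit $X_0$.

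\subsubsection{}\label{facts} Besides basic commutative algebra and
algebraic groups, we use the following classical facts.

\smallskip
F1) {\it Tannakian duality} \cite[\S2]{DM}. A rigid abelian tensor
category with an exact fiber functor $\omega$ is equivalent to
$\Rep\Aut^\otimes\omega$. Tensor functors $\Rep G\to\Rep G'$ over
$\Vect_K$ are the restrictions $h^*$ along homomorphisms $h:G'\to G$.
For proreductive groups, $h$ is a quotient map if and only if $h^*$ is
fully faithful. If $V$ is a faithful representation of a reductive
group, every representation is a summand of a finite sum of
$T^{m,n}V$'s.

\smallskip
F2) {\it The first fundamental theorem and Cauchy's formula}
\cite{KP}. The $GL(V)$-invariant linear forms on $T^{m,n}V$ are
spanned by complete contractions. One has
$\Sym(V\otimes E)=\bigoplus_\lambda S_\lambda V\otimes S_\lambda E$,
and $S_\lambda V\ne0$ exactly when $\lambda$ has at most $\dim V$
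rows.

\smallskip
F3) {\it Hilbert's theorem} \cite[Ch.~1, \S2]{MFK}. For a reductive
group acting on an affine scheme of finite type, the algebra of
invariants is finitely generated and, over $\bar K$, separates closed
orbits.

\smallskip
F4) {\it Matsushima's criterion} \cite{Ri}. If $G$ is reductive and
$G/L$ is affine, then $L$ is reductive.

\subsection{The algebra of forms}

\subsubsection{}\label{alg} Let $G$ be proreductive, and let
$\sigma:\Rep G\to\sC$ be any tensor functor. Call a morphism
$\sigma V\to\un$ a {\it form} on $V$. With $S$ running over the
irreducible representations, put
\[
A_\sigma=\bigoplus_S\ \sC(\sigma S,\un)\otimes_{\End_GS}S .
\]
By semisimplicity, one has naturally in $V$
\begin{equation}\label{rep}
\sC(\sigma V,\un)=\Hom_G(V,A_\sigma).
\end{equation}
Since $A_\sigma$ is the filtered union of its finite-dimensional
submodules, Yoneda's lemma applies to \eqref{rep}. Thus the tensor
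product of forms comes from a unique equivariant product on $A_\sigma$.
It is associative and commutative, with unit $\mathrm{id}_\un$, and
$A_\sigma^G=\sC(\un,\un)$. This is O'Sullivan's algebra, denoted by
$\theta(\un)$ in \cite{A}.

Likewise, given $\tau:\Rep G\to\sD$, a homomorphism of $G$-algebras
$A_\sigma\to A_\tau$ is the same as a natural family of linear maps
$\sC(\sigma V,\un)\to\sD(\tau V,\un)$ respecting tensor products and
the unit.

\subsubsection{Examples}\label{ex}
$a)$ For an affine $G$-scheme $X$, the algebra of
$p^*:\Rep G\to\Vect_G(X)$ is $\sO(X)$. In particular the identity of
$\Rep G$ has algebra $K$.

\smallskip
$b)$ The algebra of the forgetful functor is $\sO(G)$, with $G$ acting
by left translations. To $\lambda\in V^\vee$ corresponds the map
\[
c_\lambda:V\to\sO(G),\qquad c_\lambda(v)(g)=\lambda(g^{-1}v).
\]

$c)$ Let $h:G'\to G$ be a homomorphism of proreductive groups, and
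$\sigma':\Rep G'\to\sC'$ a tensor functor. By \eqref{rep},
$\Hom_G(V,A_{\sigma'h^*})=\Hom_{G'}(V,A_{\sigma'})$, compatibly with
products. So for any $G$-algebra $A$, the $G$-algebra maps
$A\to A_{\sigma'h^*}$ are the $G'$-algebra maps $A\to A_{\sigma'}$.

\subsubsection{} An {\it extension of $\tau$ along $\sigma$} is a
tensor functor $\phi:\sC\to\sD$ with an isomorphism
$v:\tau\Rightarrow\phi\sigma$. It acts on forms by
$f\mapsto\phi(f)\circ v$, and so defines a homomorphism
$A_\sigma\to A_\tau$.

\begin{lemma}\label{L1}
Suppose that $\sigma$ is essentially surjective. Then isomorphism
classes of extensions of $\tau$ along $\sigma$ correspond bijectively
to homomorphisms of $G$-algebras $A_\sigma\to A_\tau$. An extension is
faithful (resp.\ full) if and only if its homomorphism is injective
(resp.\ surjective).
\end{lemma}

\begin{proof}
Replace $\sC$ by the equivalent category having the objects of
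$\Rep G$ and the morphisms $\sC(\sigma V,\sigma W)$. Replace $\sD$
likewise by the category with morphisms $\sD(\tau V,\tau W)$.
Conjugation by $v$ then identifies isomorphism classes of extensions
with strict tensor functors $\phi$ such that $\phi\sigma=\tau$.

In either category, duality identifies a morphism $f:V\to W$ with the
form $f^\flat=\mathrm{ev}_W\circ(1\otimes f)$ on $W^\vee\otimes V$.
For $g:W\to U$ and any $f'$, one has
\begin{equation}\label{flat}
\begin{aligned}
(g\circ f)^\flat&=(g^\flat\otimes f^\flat)\circ
  (1_{U^\vee}\otimes\mathrm{coev}_W\otimes1_V),\\
(f\otimes f')^\flat&=(f^\flat\otimes f'^\flat)\circ s,
\end{aligned}
\end{equation}
where $s$ permutes the factors. The morphisms $\mathrm{ev}$,
$\mathrm{coev}$ and $s$ all come from $\Rep G$.

Hence any $\phi$ satisfies $\phi(f)^\flat=\phi(f^\flat)$, and is
determined by its effect on forms. Conversely, let $\alpha$ be a
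natural family of maps on forms respecting tensor products and the
unit. Define $\phi$ by $\phi(f)^\flat=\alpha(f^\flat)$. By
\eqref{flat}, $\phi$ preserves composition and tensor products. For
$a$ in $\Rep G$ one has
$(\sigma a)^\flat=\mathrm{id}_\un\circ\sigma(a^\flat)$, whence
$\phi(\sigma a)=\tau a$. On forms, $\phi$ is $\alpha$.

Finally, $\phi$ is faithful or full if and only if it is so on forms,
and the last assertion follows from \eqref{rep}.
\end{proof}

\subsection{Bundles on fix-pointed schemes}

\begin{lemma}\label{L2}
Let $G$ be proreductive, and let $X=\Spec A$ be fix-pointed. Then
$p^*$ is essentially surjective, $\Vect_G(X)$ is even, and $o^*$
identifies its quotient by the radical with $\Rep G$.
\end{lemma}

\begin{proof}
Let $M,M'$ be equivariant bundles, viewed as projective $A$-modules.
The map of $G$-modules $\Hom_A(M,M')\to\Hom_K(o^*M,o^*M')$ is
surjective, and remains so on invariants. Thus $o^*$ is full.

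The determinant of an equivariant endomorphism lies in $A^G=K$. Such
an endomorphism is therefore invertible as soon as its fiber at $o$
is. Now $M$ and $p^*o^*M$ have the same fiber at $o$. Lifting the
identity of this fiber in both directions gives two morphisms whose
composites are invertible. Hence $M\cong p^*o^*M$, and evenness
follows.

The functor $o^*$ is full and preserves traces, and the trace pairings
of $\Rep G$ are non-degenerate. So the kernel of $o^*$ is the radical.
\end{proof}

\subsection{The anti-equivalence}

\subsubsection{}\label{E} Andr\'e's category $\sE$ consists of triples
$(\sC,\bar\omega,\sigma)$, with $\sC$ even, $\bar\omega$ a fiber
functor on $\bar\sC$, and $\sigma$ a tensor section of $\pi$. A
morphism is a pair of tensor functors $\phi:\sC\to\sC'$,
$\bar\phi:\bar\sC\to\bar\sC'$, the second commuting with the fiber
functors, together with $v:\sigma'\bar\phi\cong\phi\sigma$. Morphisms
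are taken up to isomorphism, and commutation of functors means, as
usual, a given isomorphism.

For such a triple, $\bar\sC$ is pseudo-abelian, because $\sigma$ lifts
idempotents. Applying $\bar\omega$ shows that its endomorphism
algebras are finite-dimensional and that nilpotent elements have trace
$0$. As the trace pairing is non-degenerate, these algebras are
semisimple. Hence $\bar\sC$ is semisimple abelian (this argument is
Jannsen's \cite{J}). By F1, $\bar\sC\simeq\Rep G$ for the proreductive
group $G=\Aut^\otimes\bar\omega$.

We may therefore describe $\sE$ as follows.

\smallskip
-- An object is a triple $(G,\sC,\sigma)$, with $G$ proreductive,
$\sC$ even, and $\sigma:\Rep G\to\sC$ an essentially surjective tensor
functor such that $\pi\sigma$ is an
equivalence.\footnote{Under these conditions every isomorphism of
$\bar\sC$ lifts to an isomorphism of $\sC$. By transport of structure,
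$\sigma(\pi\sigma)^{-1}$ is then isomorphic to a section in the strict
sense.} We identify $\bar\sC$ with $\Rep G$ through $\pi\sigma$.

\smallskip
-- A morphism to $(G',\sC',\sigma')$ is a homomorphism $h:G'\to G$,
together with an isomorphism class of extensions of $\sigma'h^*$ along
$\sigma$.

\smallskip
Let $\sF$ be the category of pairs $(G,X)$, with $G$ proreductive and
$X$ a fix-pointed affine $G$-scheme. Its morphisms are the pairs
$(h,f)$ with $f:X'\to X$ equivariant for $h:G'\to G$; they need not
preserve the fixed points. By Lemma \ref{L2}, pull-back of bundles
defines a contravariant functor
\[
\Phi:\sF\to\sE,\qquad(G,X)\mapsto(G,\Vect_G(X),p^*).
\]

\begin{thm}[O'Sullivan, Andr\'e]\label{T1}
The rule $\Psi(G,\sC,\sigma)=(G,\Spec A_\sigma)$ defines a
contravariant functor $\sE\to\sF$, and $(\Phi,\Psi)$ is an adjoint
anti-equivalence. For $X=\Spec A_\sigma$, there is a commutative
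square of tensor functors
\begin{equation}\label{sq}
\begin{CD}
\sC @>{\sim}>> \Vect_G(X)\\
@V{\pi}VV @VV{o^*}V\\
\bar\sC @>{\sim}>> \Rep G .
\end{CD}
\end{equation}
\end{thm}

\begin{proof}
One has $A_\sigma^G=K$. The functor $\pi$ extends the identity of
$\Rep G$ along $\sigma$, so it defines an augmentation $A_\sigma\to K$.
Thus $X$ is fix-pointed.

By Lemma \ref{L1}, the identity $A_\sigma\to\sO(X)=A_{p^*}$ comes from
a fully faithful extension $e:\sC\to\Vect_G(X)$ of $p^*$. It is
essentially surjective by Lemma \ref{L2}. Both $o^*e$ and $\pi$ induce
the unique augmentation, so they are isomorphic. This gives
\eqref{sq}.

By Lemma \ref{L1} and \ref{ex}~$c)$, the morphisms
$(G,\sC,\sigma)\to(G',\sC',\sigma')$ with a given $h$ correspond
bijectively to the $G'$-algebra maps $A_\sigma\to A_{\sigma'}$. The
bijection is given by the action on forms, so it respects composition.
Hence $\Psi$ is a fully faithful functor.

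Pull-back along $f:X'\to X$ acts on a form $V\to\sO(X)$ by composition
with $f^\sharp:\sO(X)\to\sO(X')$. So \ref{ex}~$a)$ is a natural
isomorphism $\Psi\Phi\cong\mathrm{id}$. It follows that $\Phi$ and
$\Psi$ are quasi-inverse, and therefore adjoint.
\end{proof}

\section{The restricted correspondence}

\subsection{Fiber functors and finiteness conditions}

\subsubsection{}\label{cond} For a rigid pseudo-abelian tensor
category $\sC$, the conditions of \cite[\S2.2]{A} are the following.

\smallskip
P1) There is a fiber functor $\omega:\sC\to\Vect_K$.

P2) For some object $\sV$, all objects are summands of finite sums of
$T^{m,n}\sV$'s.

P3) For some $\ell$, the morphisms $\un\to T^{m,n}\sV$ with
$m,n\le\ell$ generate those with arbitrary $m,n$.

\smallskip
P1 implies that $\sC$ is even. For an object $(G,\sC,\sigma)$ of
$\sE$, it is understood in P1 that $\omega\sigma$ is isomorphic to the
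forgetful functor. This is the normalization $\bar\omega=\omega\sigma$
of \cite{A}.

In P3 we may, by duality, use forms $T^{m,n}\sV\to\un$. Generation may
be meant in the {\it narrow} sense (linear combinations, tensor
products, permutations) or in the {\it broad} sense (evaluations and
contractions are also allowed). Proposition \ref{fg} shows that the
two readings agree.

\subsubsection{}\label{emb} Let $\sigma:\Rep G\to\sC$ be any tensor
functor, and let $\omega$ be a fiber functor extending the forgetful
functor along $\sigma$. Since $\omega$ is injective on forms,
\ref{ex}~$b)$ gives an embedding of $G$-algebras
\[
A_\sigma\subset\sO(G).
\]
By \eqref{rep}, {\it a linear form $\lambda$ on a representation $W$
comes from $\sC$ if and only if $c_\lambda(W)\subset A_\sigma$}.

\subsection{Construction of the section}

\begin{lemma}\label{L3}
Let $G$ be reductive, and let $B\subset\sO(G)$ be a finitely generated
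$G$-subalgebra. There is a reductive subgroup $L\subset G$ such that
$Y=\Spec B$ has a closed orbit isomorphic to $G/L$, and $B$ contains
the algebra $\sO(G/L)$ of right $L$-invariant functions.
\end{lemma}

\begin{proof}
Since $B^G=K$, there is exactly one closed orbit in $Y_{\bar K}$ (F3).
Being Galois-stable, it descends to a smooth closed $G$-subvariety
$Z\subset Y$. Let $J$ be the ideal of $Z$. By Krull's intersection
theorem, the support of $\bigcap J^n$ misses $Z$. This support is
closed and $G$-stable, hence empty, so $\bigcap J^n=0$. For
$U\in\Rep G$, the space $\Hom_G(U,B)\subset U^\vee$ is
finite-dimensional. Therefore
\begin{equation}\label{van}
\Hom_G(U,J^n)=0\quad\text{for }n\gg0 .
\end{equation}

Choose an equivariant surjection $q:P=\Sym W\to B$ with $W\in\Rep G$,
and put $I=q^{-1}(J)$. As $Z$ is smooth, the differential
$d:I/I^2\to W\otimes P/I$ has a $P/I$-linear left inverse $\rho$.
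Replacing $\rho$ by its invariant component, we may assume it
equivariant. Lift $\rho|_W$ to a $G$-map $\delta:W\to I$, and let
$\nu$ be the endomorphism of the $G$-algebra $P$ given by
\[
\nu(w)=w-\delta(w)\qquad(w\in W).
\]
For $f\in I$, Taylor's formula in a basis $(w_i)$ of $W$ gives
\[
\nu(f)\equiv f-\sum_i\frac{\partial f}{\partial w_i}\,\delta(w_i)
\equiv f-\rho(df)\equiv0\pmod{I^2}.
\]
Thus $\nu(I)\subset I^2$, and $q\nu^n(I)\subset J^{2^n}$. Apply
\eqref{van} to a finite-dimensional submodule $U\subset I$ that
generates $I$. It shows that $q\nu^n$ kills $I$ for large $n$.

We obtain a homomorphism of $G$-algebras
$\sO(Z)=P/I\to B\subset\sO(G)$. The corresponding equivariant map
$G\to Z$ is $g\mapsto gz$ for some $z\in Z(K)$. Let $L$ be the
stabilizer of $z$. Then $Z=G/L$, and the image of our homomorphism is
$\sO(G/L)$, which therefore lies in $B$. Since $Z$ is affine, $L$ is
reductive (F4).
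\end{proof}

The iteration of $\nu$ is Newton's method for the equations of $Z$. It
is analogous to Chevalley's algorithm for the semisimple part of a
matrix.

\begin{prop}\label{split}
If $\sC$ satisfies {\rm P1} and {\rm P2}, then $\pi$ has a tensor
section.
\end{prop}

\begin{proof}
Put $V=\omega\sV$. Say that a reductive subgroup $G\subset GL(V)$ is
{\it admissible} if, for all $m,n$, every $G$-invariant linear form on
$T^{m,n}V$ is the image under $\omega$ of a morphism
$T^{m,n}\sV\to\un$. By F2, $GL(V)$ is admissible. By noetherianity
there is a minimal admissible subgroup $G$.

Let $\sT$ be the category of formal finite sums of tensor words in $V$
and $V^\vee$, with $G$-maps as morphisms. By admissibility and
duality, each of these maps lifts to the corresponding objects of
$\sC$. The lift is unique since $\omega$ is faithful, so we get a
tensor functor $\sT\to\sC$. The pseudo-abelian hull of $\sT$ is
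$\Rep G$ (F1). Hence this functor extends to
\[
\sigma:\Rep G\to\sC,
\]
with $\sigma V\cong\sV$ and $\omega\sigma$ isomorphic to the forgetful
functor. By \ref{emb}, $A=A_\sigma$ is a subalgebra of $\sO(G)$.

Let $B\subset A$ be a finitely generated $G$-subalgebra, and take $L$
as in Lemma \ref{L3}. If $\lambda$ is an $L$-invariant linear form on
$T^{m,n}V$, then $c_\lambda$ has values in $\sO(G/L)\subset A$. So
$\lambda$ comes from $\sC$ (\ref{emb}). Thus $L$ is admissible, and
$L=G$ by minimality. The closed orbit of $\Spec B$ is then a fixed
$K$-point, so that $B_+$ is an ideal of $B$. As $A$ is the filtered
union of such $B$'s, $A_+$ is an ideal of $A$. Hence $X=\Spec A$ is
fix-pointed.

By Lemmas \ref{L1} and \ref{L2}, the essential image of $\sigma$,
taken as a full subcategory, is equivalent to $\Vect_G(X)$, with
$\sigma$ corresponding to $p^*$. In particular it is pseudo-abelian.
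It contains all finite sums of $T^{m,n}\sV$'s, so it is the whole of
$\sC$ by P2. By Lemma \ref{L2}, $\pi\sigma$ is an equivalence. Thus
$(G,\sC,\sigma)$ is an object of $\sE$, as required.
\end{proof}

\subsection{Finite generation}

\begin{prop}\label{fg}
Let $(G,\sC,\sigma)\in\sE$ satisfy {\rm P1} and {\rm P2}. Then $G$ is
reductive. Condition {\rm P3}, in either sense, holds if and only if
$A=A_\sigma$ is finitely generated.
\end{prop}

\begin{proof}
Write $\sV\cong\sigma V$. Applying $\pi$ to P2, we see that every
irreducible representation occurs in some $T^{m,n}V$. So $G$ acts
faithfully on $V$, and is reductive.

Assume P3 in the broad sense. The spaces $\Hom_G(T^{m,n}V,A)$ are
finite-dimensional (\ref{emb}). So the images of the forms with
$m,n\le\ell$ generate a finitely generated $G$-subalgebra
$B\subset A$. The forms with values in $B$ include $\mathrm{id}_\un$.
They are stable under linear combinations, tensor products, and
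composition with morphisms of $\Rep G$. Hence every $G$-map
$T^{m,n}V\to A$ has values in $B$, and $B=A$.

Conversely, let $A$ be finitely generated, and put $d=\dim V$. For
finite-dimensional vector spaces $E,F$, consider the bigraded algebra
\[
R(E,F)=\bigl(A\otimes\Sym(V^\vee\otimes E)\otimes
\Sym(V\otimes F)\bigr)^G .
\]
Its part of bidegree $(0,0)$ is $K$. Let $\mathfrak m$ be the sum of
the other parts, and $Q(E,F)=\mathfrak m/\mathfrak m^2$. By F3,
$Q(K^d,K^d)$ is finite-dimensional. So there is an $\ell$ such that
$Q_{m,n}(K^d,K^d)=0$ whenever $\max(m,n)>\ell$.

By Cauchy's formula, the polynomial functor $R_{m,n}$ is a direct sum
of irreducible functors $S_\lambda E\otimes S_\mu F$, where $\lambda$
and $\mu$ have at most $d$ rows. The same is then true of its quotient
$Q_{m,n}$. None of these functors vanishes at $(K^d,K^d)$. Hence
$Q_{m,n}=0$ identically when $\max(m,n)>\ell$.

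For such $m,n$, take $E=K^m$ and $F=K^n$. The subspace of $R(E,F)$ of
weight $(1,\dots,1)$ for the diagonal tori is $\Hom_G(T^{m,n}V,A)$,
and it lies in $\mathfrak m^2$. So every form on $T^{m,n}V$ is a sum
of permuted tensor products of two forms with fewer factors. Induction
on $m+n$ gives P3 in the narrow sense.
\end{proof}

\subsection{The Galois correspondence}

\begin{thm}[Andr\'e]\label{T2}
{\rm 1)} Let $\sC$ be a rigid pseudo-abelian tensor category
satisfying {\rm P1, P2, P3}. Then $\pi$ has a tensor section. For any
such section $\sigma$, and $\bar\omega=\omega\sigma$, the group $G$ is
reductive, $X=\Spec A_\sigma$ is a fix-pointed affine
quasi-homogeneous variety with $X_0(K)\ne\emptyset$, and one has the
square \eqref{sq}.

\smallskip
{\rm 2)} The functors $\Phi,\Psi$ restrict to an anti-equivalence
between two full subcategories: that of the objects of $\sE$
satisfying {\rm P1, P2, P3}, and that of the pairs $(G,X)\in\sF$ with
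$G$ reductive, $X$ quasi-homogeneous and $X_0(K)\ne\emptyset$.

\smallskip
{\rm 3)} Without {\rm P3}, the scheme $X$ is still fix-pointed, and
contains a homogeneous variety $X_0=G/H$ as a schematically dense open
subscheme. It is the limit of a countable tower of fix-pointed affine
quasi-homogeneous $G$-varieties, all with open orbit $X_0$.
\end{thm}

\begin{proof}
Assume P1 and P2. A section exists by Proposition \ref{split}. Any
section $\sigma$ is faithful, so $\omega\sigma$ is a fiber functor and
we have an object of $\sE$. Theorem \ref{T1} shows that $X$ is
fix-pointed and gives \eqref{sq}. Moreover $G$ is reductive
(\ref{fg}), and $A=A_\sigma\subset\sO(G)$ (\ref{emb}).

\smallskip
3) As $A$ has at most countable dimension, it is the union of a chain
$A_1\subset A_2\subset\cdots$ of finitely generated $G$-subalgebras.
Each $X_n=\Spec A_n$ is reduced and fix-pointed, and receives a
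dominant equivariant map from $G$. The image of this map is an orbit
$G/H_n$. It is locally closed and dense, hence open. The subgroups
$H_n$ decrease, so after discarding finitely many terms they all equal
some $H$. This gives the tower, with $X_0=G/H$ and $A\subset\sO(X_0)$.

Cover $X_0\subset X_1$ by principal open sets $\Spec A_1[1/f]$. For
each of them,
\[
A_1[1/f]\subset A[1/f]\subset\sO(X_0)[1/f]=A_1[1/f].
\]
Thus $X\to X_1$ is an isomorphism over $X_0$. So $X_0$ is open in $X$,
and it is schematically dense because $A\subset\sO(X_0)$.

\smallskip
1) Under P3, $A$ is finitely generated (\ref{fg}), so $X=X_n$ for
large $n$.

\smallskip
2) By Theorem \ref{T1} and 1), it remains to check P1, P2, P3 for
$\Vect_G(X)$, when $G$ is reductive, $X$ is quasi-homogeneous and
$x\in X_0(K)$. The functor $x^*$ extends the forgetful functor along
$p^*$. It is faithful: an equivariant morphism that vanishes at $x$
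vanishes on $X_0$, hence on the reduced scheme $X$. This is P1. By
Lemma \ref{L2} and F1, P2 holds with $\sV=p^*V$ for any faithful
representation $V$. Finally, P3 follows from Proposition \ref{fg}.
\end{proof}

\subsubsection{Remark} The normalization $\bar\omega=\omega\sigma$ is
needed in 2). Over $\mathbb R$, the cones $x^2+y^2+z^2=0$ and
$x^2-y^2-z^2=0$, with their special orthogonal groups, are twists of
each other by a torsor. So they have equivalent categories of
equivariant bundles. But only the second has a real point in its open
orbit.

\section{Properties of the correspondence}\label{S3}

\subsection{Tensor functors and equivariant maps}
Consider a morphism of $\sE$ between objects satisfying P1 and P2. Let
$\phi:\sC\to\sC'$ be its tensor functor, and let
$(h,f):(G',X')\to(G,X)$ be the corresponding morphism of $\sF$.

\begin{cor}\label{T3}
$a)$ $\phi$ is faithful if and only if $f(X')$ meets $X_0$.

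$b)$ $\phi$ is fully faithful if and only if $h$ is a quotient map and
$f^\sharp$ identifies $\sO(X)$ with $\sO(X')^{\Ker h}$.

$c)$ $\phi$ is full and essentially surjective if and only if $h$ is
an isomorphism and $f$ is a closed immersion.

$d)$ $\phi(\sN)\subset\sN'$ if and only if $f(o')=o$.
\end{cor}

\begin{proof}
Put $A=\sO(X)$ and $A'=\sO(X')$. On forms, $\phi$ is the map
$\Hom_G(V,A)\to\Hom_{G'}(V,A')$ given by composition with $f^\sharp$.

\smallskip
$a)$ Faithfulness fails exactly when $f^\sharp$ kills a non-zero
$G$-submodule, or equivalently a non-zero $G$-stable ideal. Such an
ideal has no zero on $X_0$, which is homogeneous and schematically
dense. The ideal of $X\setminus X_0$ is one of them. Since $X'$ is
reduced, the assertion follows.

\smallskip
$b)$ and $c)$ The dimension of $\Hom_G(V,W)$ is the rank of the trace
pairing between $\sC(\sigma V,\sigma W)$ and $\sC(\sigma W,\sigma V)$.
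A full tensor functor preserves this rank. So if $\phi$ is full, then
$h^*$ is fully faithful, and $h$ is a quotient map (F1).

When $h$ is a quotient map,
$\Hom_{G'}(V,A')=\Hom_G(V,(A')^{\Ker h})$. Then $\phi$ is full
(resp.\ fully faithful) if and only if $A\to(A')^{\Ker h}$ is
surjective (resp.\ bijective). Finally, $\sigma$ and $\sigma'$ are
bijective on isomorphism classes, so $\phi$ is essentially surjective
if and only if $h^*$ is.

\smallskip
$d)$ A tensor ideal is determined by its forms, and
$\sN(\sigma V,\un)=\Hom_G(V,A_+)$ by \eqref{sq}. So $\phi$ preserves
radicals if and only if $f^\sharp(A_+)\subset A'_+$.
\end{proof}

\subsubsection{Remark} In \cite[Th.~3.2.1~d)]{A} only the `if' part of
$d)$ is asserted, and the inclusion of the line $y=1$ in the toric
plane is proposed as a counterexample to the converse. That inclusion
does not preserve radicals: the form defined by $y$ lies in $\sN$, and
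becomes invertible on the line.

\end{document}
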